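\documentclass{amsart}

\title{Weyl group invariants and a Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55R40}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kameko and Mimura which, for $(G,p)=(PU(p),p)$, $(F_4,3)$, $(E_6,3)$, $(E_7,3)$, $(E_8,5)$, identifies the Weyl group invariants in the mod $p$ cohomology of $BT$ with the quotient of $H^{even}(BG)$ by a single element. The proof uses no computation of $H^*(BG)$ and no invariant theory.
\end{abstract}

\maketitle

\section{Introduction}

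Fix an odd prime $p$, and let $H^*(X)$ stand for cohomology with coefficients in $\Z/p$. For a compact connected Lie group $G$ with maximal torus $T$ and Weyl group $W$, the map $\eta:BT\to BG$ induces
\[
\eta^*:H^*(BG)\to H^*(BT)^W.
\]
It is classical that this is an isomorphism in the absence of $p$-torsion in $H_*(G;\Z)$. Toda \cite{toda} found, by computing both sides, that it is still surjective for $(F_4,3)$. The group $PU(p)$ was studied by Vavpeti\v{c} and Viruel \cite{vv} and by Vistoli \cite{vistoli}. Kameko and Mimura \cite{km} proved the theorem below, which settles surjectivity for all simply connected simple groups apart from $E_8$ at $p=3$.

Let $\beta$, $\wp^i$ and $Q_i$ be the Bockstein, the reduced powers and the Milnor operations. For $G=PU(p)$, take a generator $y_2\in H^2(BG)$ and put $k=2$, $e_2=Q_0Q_1y_2$. For the simply connected exceptional groups, take a generator $y_4\in H^4(BG)$ and put $k=3$, $e_3=Q_1Q_2y_4$.

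\begin{theorem}[Kameko--Mimura]\label{main}
Let $(G,p)$ be one of $(PU(p),p)$, $(F_4,3)$, $(E_6,3)$, $(E_7,3)$, $(E_8,5)$. Then $\eta^*$ is surjective and induces an isomorphism
\[
H^{even}(BG)/(e_k)\cong H^*(BT)^W.
\]
\end{theorem}

The proof in \cite{km} starts from the known computations of $H^*(BG)$, compares them with the Dickson--Mui invariants of a maximal non-toral elementary abelian subgroup, and then determines the whole Leray--Serre spectral sequence of $\eta$. Our aim is to replace all of this by two observations.

The first is an exact sequence of Gysin type (Theorem~\ref{gysin}). It gives the kernel of $\eta^*$ at once, and it shows that $\eta^*$ is onto exactly when $e_k$ acts injectively on $H^{odd}(BG)$. The second is that classes of odd degree are detected on the generic stabilizer of a suitable projective space (Lemma~\ref{orbits}). Together with the transfer, this reduces $E_6$ and $E_7$ to $F_4$, then $F_4$ and $E_8$ to $PU(p)$, and finally $PU(p)$ to $(\Z/p)^2$. The only cohomological facts about the exceptional groups that we quote concern $G$ and $G/T$ (Theorem~\ref{classical}).

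Several ideas come from earlier work. The use of Kac's theorem and of the first differential is taken from \cite[\S5]{km}, and Corollary~\ref{criterion} adapts the argument of \cite[Lemma 5.2]{km}. The splitting in Proposition~\ref{split} is a cochain analogue of the motivic decompositions of flag varieties in \cite{psz,ps}. The two short exact sequences in the proof of Theorem~\ref{gysin} are modelled on Voevodsky's triangles for the Rost motive \cite{voevodsky}. Lemma~\ref{orbits} is a form of Vezzosi's stratification method \cite{vezzosi}. For $PU(p)$ we use, as in \cite{vv}, the isomorphism between the $p$-normalizers of the maximal tori of $PU(p)$ and $SU(p)$.

In \S2 we recall two lemmas on the Weyl group. The exact sequence is constructed in \S3, and classes of odd degree are treated in \S4. In \S5 we go through the groups and obtain Theorem~\ref{main}.

\section{The Weyl group and the transfer}

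We use the same letter for a compact Lie group and its complexification, since their classifying spaces are homotopy equivalent. Let $\pi,q:BT\times_{BG}BT\to BT$ be the two projections.

\begin{lemma}\label{invariant}
A class $f\in H^*(BT)$ is $W$-invariant if and only if $q^*f\in\Img\pi^*$.
\end{lemma}

\begin{proof}
The space $BT\times_{BG}BT$ is the Borel construction of the $T$-space $G/T$, whose fixed point set is $W$. Restriction to the fixed points is injective, by the usual induction over Bruhat cells. Indeed, the normal Euler class of a cell is a product of roots, and each root $\alpha$ is nonzero mod $p$ because $\langle\alpha,\alpha^\vee\rangle=2$. This restriction sends $\pi^*g$ to the constant family $g$, and $q^*f$ to the family of $W$-translates of $f$.
\end{proof}

\begin{lemma}\label{transfer}
Let $T\subset K\subset G$ be a closed subgroup such that $W_K=N_K(T)/T$ has index prime to $p$ in $W$. Then
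\begin{itemize}
\item[(1)] $H^*(BG)\to H^*(BK)$ is injective;
\item[(2)] a class in $H^*(BT)^W$ which extends to $BK$ extends to $BG$.
\end{itemize}
\end{lemma}

\begin{proof}
The Becker--Gottlieb transfer $\tau:H^*(BK)\to H^*(BG)$ satisfies
\[
\tau(z|_{BK})=[W:W_K]\,z,\qquad \eta^*\tau(z')=\sum_{w\in W/W_K}w(z'|_{BT}).
\]
The first formula is in \cite{bg}, and the second is the double coset formula of \cite{bm,feshbach}. They give (1) and (2), respectively.
\end{proof}

\section{The exact sequence}

Let $S$ be the image of $H^*(BT)\to H^*(G/T)$. In this section $m$ is a positive even integer, and we assume the following.
\begin{itemize}
\item[$(*)$] A nonzero class $y\in H^{m+1}(BG)$ is given, and there is $x\in H^m(G/T)$ such that $H^*(G/T)=S+Sx+\dots+Sx^{p-1}$.
\end{itemize}
We put $e=\beta\wp^{m/2}y$.

\begin{theorem}\label{gysin}
Under the assumption $(*)$, there is an exact sequence
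\[
H^{even}(BG)\xrightarrow{\;e\;}H^{even}(BG)\xrightarrow{\;\eta^*}H^*(BT)^W\to H^{odd}(BG)\xrightarrow{\;e\;}H^{odd}(BG).
\]
\end{theorem}

Write $C^*(X)$ for normalized singular cochains mod $p$. By Kraines' formula for the $p$-fold Massey power of a class of odd degree \cite[Theorems 14 and 15]{kraines}, there are cochains $a_i\in C^{im+1}(BG)$, $1\leq i\leq p-1$, such that
\begin{equation}\label{massey}
[a_1]=y,\qquad da_i=\sum_{j=1}^{i-1}a_ja_{i-j},\qquad \Bigl[\,\sum_{j=1}^{p-1}a_ja_{p-j}\Bigr]=\pm e.
\end{equation}
We denote their pull-backs by the same letters. For $X=BG$ or $BT$, let $R(X)$ be the free $C^*(X)$-module on $r_0,\dots,r_{p-1}$, with
\[
\deg r_i=im,\qquad dr_i=\sum_{j=1}^{i}a_jr_{i-j}.
\]
Then $d^2=0$ by \eqref{massey}. The $C^*(X)$-linear map $\delta$ given by $\delta r_i=r_{i-1}$ and $\delta r_0=0$ commutes with $d$. We abbreviate $R(BG)$ to $R$.

\begin{proposition}\label{split}
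The cohomology $H^*(R)$ embeds in $H^*(BT)$ in such a way that $zr_0$ corresponds to $\eta^*z$ for $z\in H^*(BG)$, and the kernel of $\delta$ on $H^*(R)$ corresponds to $H^*(BT)^W$. In particular, $H^{odd}(R)=0$.
\end{proposition}

\begin{proof}
Put $b_0=1$ and choose inductively $b_i\in C^{im}(BT)$, $i\le p-1$, with $db_i=\sum_{j=1}^ia_jb_{i-j}$. This is possible because the right hand side is a cocycle of odd degree on $BT$. The restriction of $b_i$ to the fibre $G/T$ is a cocycle; call its class $\xi_i$. Lift each $s\in S$ to a cocycle $\tilde s$ on $BT$, linearly in $s$ and with $\tilde 1=1$. For $X=BG$ or $BT$, let $\pi$ and $q$ be the projections of $X\times_{BG}BT$ onto its two factors, and define a chain map
\[
\Phi:R(X)\otimes S\to C^*(X\times_{BG}BT),\qquad cr_i\otimes s\mapsto\pi^*(c)\,q^*(b_i\tilde s).
\]

We claim that $\Phi$ is a quasi-isomorphism. Filter the source by the degree of $c$, and give the target the Serre filtration of $\pi$. As in the proof of the Leray--Hirsch theorem, $\Phi$ induces on $E_2$-terms the tensor product of $H^*(X)$ with the map
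\[
\phi:\bigoplus_{i=0}^{p-1}r_i\otimes S\to H^*(G/T),\qquad r_i\otimes s\mapsto\xi_is.
\]
By $(*)$ and a count of dimensions, it is enough to see that $\phi$ is injective.

For this take $X=BG$. By the formula for $dr_i$, the class $\xi_is$ survives to $E_{m+1}$ in the Leray--Serre spectral sequence, and
\[
d_{m+1}(\xi_is)=y\otimes\xi_{i-1}s\qquad(\xi_{-1}=0).
\]
The ring $S$ consists of permanent cycles and contains all classes of degree less than $m$. Hence $d_{m+1}\xi_1=y\otimes1$ is nonzero in $E_{m+1}$, and $\xi_1\notin S$. By $(*)$, the algebra $H^*(G/T)$ is then generated by $S$ and $\xi_1$, so that $E_{m+1}=E_2$. Now applying $d_{m+1}$ to a relation $\sum_{i=0}^j\xi_is_i=0$ gives the shorter relation $\sum_{i=1}^j\xi_{i-1}s_i=0$. Since $\xi_0=1$, induction on $j$ shows that all $s_i$ vanish. This proves the claim.

We thus have
\[
H^*(BT)=H^*(R)\otimes S,\qquad H^*(BT\times_{BG}BT)=H^*(R(BT))\otimes S,
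\]
and we embed $H^*(R)$ as $H^*(R)\otimes1$. In these terms $q^*=\rho\otimes1$, where $\rho:H^*(R)\to H^*(R(BT))$ is the pull-back. The map $\rho$ commutes with $\delta$, and it is injective because $q$ has a section.

As $H^{odd}(BT)=0$, the group $H^*(R(BT))$ is filtered with quotients $H^*(BT)r_i$. For $i>0$, the map $\delta$ takes the $i$-th quotient isomorphically to the preceding one. So the kernel of $\delta$ on $H^*(R(BT))$ is $H^*(BT)r_0$, that is, $\Img\pi^*=\Ker\delta\otimes1$. It follows that $q^*f\in\Img\pi^*$ if and only if $f=u\otimes1$ with $u\in H^*(R)$ and $\delta u=0$. Lemma~\ref{invariant} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gysin}]
Let $R'\subset R$ be the submodule generated by $r_0,\dots,r_{p-2}$, and write $\delta=\iota\delta'$, where $\iota$ is the inclusion of $R'$. There are short exact sequences
\[
0\to C^*(BG)\xrightarrow{\;r_0\;}R\xrightarrow{\;\delta'}R'\to0,\qquad
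0\to R'\xrightarrow{\;\iota\;}R\to C^*(BG)\to0,
\]
in which the last map takes the coefficient of $r_{p-1}$. Let $\partial_1$ and $\partial_2$ be their connecting homomorphisms. For a cocycle $z$ on $BG$, the class $\partial_2[z]$ is represented by $\pm z\sum_{j=1}^{p-1}a_jr_{p-1-j}$. By \eqref{massey},
\[
d\Bigl(\sum_{j=1}^{p-1}a_jr_{p-j}\Bigr)=-\sum_{j=1}^{p-1}a_ja_{p-j}r_0,
\]
so $\partial_1\partial_2$ is multiplication by $\pm e$.

Since $H^{odd}(R)=0$, the map $\partial_2:H^{even}(BG)\to H^{odd}(R')$ is onto. Hence the kernel of $\eta^*$ in even degrees is $\partial_1H^{odd}(R')=eH^{even}(BG)$.

For the same reason, $\partial_2$ maps $H^{odd}(BG)$ isomorphically onto $\Ker\iota_*\subset H^{even}(R')$. Hence the kernel of $e$ on $H^{odd}(BG)$ is isomorphic to
\[
\Ker\iota_*\cap\Ker\partial_1=\Ker\iota_*\cap\Img\delta'_*\cong\Ker\delta_*/\Ker\delta'_*=H^*(BT)^W/\Img\eta^*.\qedhere
\]
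\end{proof}

\begin{corollary}\label{criterion}
Assume $(*)$, and assume that $e=\pm Qy$ for a Milnor operation $Q$. Then the following are equivalent{\rm:}
\begin{itemize}
\item[(1)] $\eta^*$ is surjective;
\item[(2)] $e$ acts injectively on $H^{odd}(BG)$;
\item[(3)] $e$ acts injectively on $\Ker\eta^*$.
\end{itemize}
\end{corollary}

\begin{proof}
Only the implication from (2) to (3) needs an argument. An even element of $\Ker\eta^*$ has the form $ez$. Suppose that $e^2z=0$. Since $Qe=0$, the odd classes $yz$ and $Qz$ are both killed by $e^2$, so they vanish. Therefore $\pm ez=Q(yz)+yQz=0$.
\end{proof}

\section{Cohomology in odd degrees}

Let $L$ be a complex linear algebraic group. Call a representation $V$ of $L$ \emph{admissible} if $\PP(V)$ has finitely many orbits and $H^{odd}(BK)=0$ for the stabilizer $K$ of every point outside the open orbit. The stabilizer of a point of the open orbit is the \emph{generic stabilizer}.

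\begin{lemma}\label{orbits}
If $L$ has an admissible representation with generic stabilizer $K_0$, then $H^{odd}(BL)\to H^{odd}(BK_0)$ is injective.
\end{lemma}

\begin{proof}
By the projective bundle theorem, $H^*(BL)$ injects into $H^*_L(\PP(V))$. Choose invariant open sets $L/K_0=U_0\subset U_1\subset\dots\subset U_n=\PP(V)$ such that $U_i\setminus U_{i-1}$ is a single orbit $L/K_i$. By the Thom isomorphism, $H^*_L(U_i,U_{i-1})$ is an even shift of $H^*(BK_i)$. So each restriction $H_L^{odd}(U_i)\to H_L^{odd}(U_{i-1})$ is injective, and $H^*_L(U_0)=H^*(BK_0)$.
\end{proof}

To check admissibility, note that $H^{odd}(BK)=0$ for a connected group $K$ in the following two cases. If the Weyl group of its Levi factor has order prime to $p$, this is Lemma~\ref{transfer}\,(1). If the Levi factor is of type $B_n$ or $D_n$, it is a quotient of the product of a spin group and a torus by a finite $2$-group, and so it has no $p$-torsion.

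\begin{proposition}\label{step}
Let $L$ be connected and reductive, with an admissible representation whose generic stabilizer is $Z\times K$, where $Z$ is central in $L$ and $K$ is connected and reductive. Suppose that $e\in H^{even}(BL)$ restricts to $1\otimes e'$ on $BZ\times BK$, and that $e'$ acts injectively on the kernel $I$ of $\eta^*$ for $K$. Then $e$ acts injectively on $H^{odd}(BL)$.
\end{proposition}

\begin{proof}
The product of $Z$ with a maximal torus of $K$ lies in a maximal torus of $L$, so classes of odd degree vanish on it. By Lemma~\ref{orbits}, $H^{odd}(BL)$ therefore embeds in $H^*(BZ)\otimes I$, on which $1\otimes e'$ acts injectively.
\end{proof}

\section{The groups}

Let $\omega$ be a primitive $p$-th root of unity. For a positive integer $a$ prime to $p$, put
\[
\Gamma_a=(SL_p\times SL_p)/\langle(\omega,\omega^a)\rangle.
\]
Besides the groups of Theorem~\ref{main} we consider $\Gamma_1$, for which $y_2$ and $e_2$ are pulled back along the second projection $\Gamma_1\to PGL_p$. We set
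\[
\begin{array}{llll}
m=2, & y=Q_0y_2, & Q=Q_1 & \text{for $PU(p)$ and $\Gamma_1$},\\
m=2p+2, & y=Q_1y_4, & Q=Q_2 & \text{for the exceptional groups}.
\end{array}
\]
In both cases $e_k=-Qy$. Part (1) of the next theorem is due to Kac \cite[Theorem 3 and Table 2]{kac}. Part (2) goes back to Borel and Araki; see \cite[Chapter VII]{mt}.

\begin{theorem}\label{classical}
Let $(G,p)$ be $(F_4,3)$, $(E_6,3)$, $(E_7,3)$ or $(E_8,5)$. Then
\begin{itemize}
\item[(1)] $H^*(G/T)$ is a free $S$-module on $1,x,\dots,x^{p-1}$, where $\deg x=2p+2$;
\item[(2)] $\beta\wp^1x_3\neq0$ for a generator $x_3$ of $H^3(G)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{hypothesis}
For $\Gamma_1$ and the groups of Theorem~{\rm\ref{main}}, the assumption $(*)$ holds and $e=\pm e_k$.
\end{lemma}

\begin{proof}
For $PU(p)$ and $\Gamma_1$ we have $H_2(BG;\Z)=\Z/p$, so $y=\beta y_2\ne0$. The space $G/T$ is a flag manifold of $\C^p$ or a product of two of them, so its cohomology is generated in degree $2$. The character lattice of $T$ has index $p$ in $H^2(G/T;\Z)$, and the quotient is generated by a class $x$ pulled back from $\PP^{p-1}$. Since $x^p=0$, we obtain $(*)$. Moreover $Q_1y=-\beta\wp^1y$, as $\beta y=0$.

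For the exceptional groups, $y_4$ is integral and suspends to a generator $x_3$, so $(*)$ follows from Theorem~\ref{classical}. We have $\beta y=Q_1y=0$, and the Adem relations give $\wp^1\wp^p=\wp^{p+1}$ and $\wp^1\beta\wp^p=\wp^{p+1}\beta$. Hence
\[
Q_2y=-Q_1\wp^py=(\beta\wp^1-\wp^1\beta)\wp^py=\beta\wp^{p+1}y.\qedhere
\]
\end{proof}

Thus Theorem~\ref{gysin} and Corollary~\ref{criterion} apply to all these groups, and it remains to verify one of the three conditions of the corollary. Let $\sigma\in SL_p$ be the cyclic permutation matrix.

\begin{proposition}\label{pu}
The map $\eta^*$ is surjective for $PU(p)$.
\end{proposition}

\begin{proof}
The subgroup $N=T\rtimes\langle\sigma\rangle$ of $PGL_p$ acts by conjugation on the span $V$ of the matrix units $E_{i,i+1}$, $i\in\Z/p$. Here $\sigma$ permutes the coordinates cyclically, and $T$ acts faithfully as the group of all diagonal transformations $(s_i)$ with $\prod s_i=1$. So the $T$-orbits in $\PP(V)$ are classified by the set $J$ of nonzero coordinates. If $J\neq\Z/p$, the stabilizer in $N$ is the subgroup of $T$ on which $s_i$ is constant for $i\in J$. This is a torus, since we can solve $\prod s_i=1$ for a coordinate outside $J$. Hence $V$ is admissible, and its generic stabilizer is
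\[
A=\langle\sigma,\diag(1,\omega,\dots,\omega^{p-1})\rangle\cong(\Z/p)^2.
\]

By Lemmas~\ref{transfer}\,(1) and \ref{orbits}, $H^{odd}(BPU(p))$ embeds in
\[
H^*(BA)=\Z/p[t_1,t_2]\otimes\Lambda(u_1,u_2),\qquad t_i=\beta u_i.
\]
Up to a unit, $y_2$ classifies the central extension $SL_p\to PGL_p$, which is nonabelian over $A$. So $y_2$ restricts to a nonzero multiple of $u_1u_2$ plus a linear form in $t_1,t_2$. Therefore $e_2$ restricts to a nonzero multiple of $t_1^pt_2-t_1t_2^p$, which is not a zero divisor. Now apply Corollary~\ref{criterion}.
\end{proof}

\begin{proposition}\label{gamma}
The map $\eta^*$ is surjective for $\Gamma_1$.
\end{proposition}

\begin{proof}
Let $\Gamma_1$ act on $p\times p$ matrices by $M\mapsto gMh^{-1}$. The orbits in the projective space are classified by the rank $r$. For $r<p$, a Levi factor of the stabilizer in $SL_p\times SL_p$ consists of the pairs of block diagonal matrices
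\[
(\diag(\lambda D,B),\ \diag(D,B')),\qquad \lambda\in\C^\times,\ D\in GL_r,\ B,B'\in GL_{p-r},
\]
of determinant one. It is an extension of $\C^\times\times GL_r$ by $SL_{p-r}\times SL_{p-r}$. So the stabilizer in $\Gamma_1$ is connected, with Weyl group of order prime to $p$, and the representation is admissible.

The generic stabilizer consists of the classes of the pairs $(\lambda h,h)$ with $\lambda^p=1$. It is $\Z/p\times PGL_p$ with $\Z/p$ central, and $e_2$ restricts to $1\otimes e_2$ on it. By Proposition~\ref{pu} and Corollary~\ref{criterion}\,(3), Proposition~\ref{step} applies and gives condition (2) for $\Gamma_1$.
\end{proof}

\begin{proposition}\label{f4}
The map $\eta^*$ is surjective for $(F_4,3)$ and $(E_8,5)$.
\end{proposition}

\begin{proof}
By Borel--de Siebenthal theory \cite{bds}, $G$ contains some $\Gamma_a$ as a subgroup of maximal rank. Let $T_a$ be the diagonal torus of $\Gamma_a$, and let $N_a$ be generated by $T_a$, $(\sigma,1)$ and $(1,\sigma)$. The group $N_a/T_a$ has order $p^2$, so it is a Sylow subgroup of $W$.

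The formula
\[
(t\sigma^i,t'\sigma^j)\mapsto(t^a\sigma^i,t'\sigma^j)\qquad(\text{$t$, $t'$ diagonal})
\]
defines a homomorphism $\psi:N_a\to\Gamma_1$. It restricts to an isogeny $T_a\to T_1$ of degree $a^{p-1}$, which commutes with the action of the Weyl group $\Sigma_p\times\Sigma_p$. So $\psi^*:H^*(BT_1)\to H^*(BT_a)$ is an equivariant isomorphism, and every $f\in H^*(BT_a)^W$ is the image of a $\Sigma_p\times\Sigma_p$-invariant class. That class extends to $B\Gamma_1$ by Proposition~\ref{gamma}. Pulling back by $\psi$, we see that $f$ extends to $BN_a$. By Lemma~\ref{transfer}\,(2), it extends to $BG$.
\end{proof}

\begin{proposition}\label{e6}
The map $\eta^*$ is surjective for $(E_6,3)$ and $(E_7,3)$.
\end{proposition}

\begin{proof}
Let $V$ be a $27$-dimensional irreducible representation of $E_6$. Recall that $E_6$ has three orbits in $\PP(V)$, given by the rank in the exceptional Jordan algebra. The generic stabilizer is the product of the centre $\Z/3$ with $F_4$. The other two stabilizers are connected, with Levi factors of types $B_4T_1$ and $D_5T_1$; see \cite{mars,cc,stewart}.

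For $G=E_6$, put $L=E_6$ and let $Z$ be its centre. For $G=E_7$, let $L=E_6\cdot Z$ be the Levi subgroup of type $E_6$, whose centre is $Z=\C^\times$. It acts on $V$, realized as the nilradical of a parabolic subalgebra, and $Z$ acts by scalars. In both cases the stabilizers in $L$ are the products of $Z$ with the stabilizers in $E_6$. Hence $V$ is admissible for $L$, with generic stabilizer $Z\times F_4$.

The inclusions $F_4\subset E_6\subset E_7$ are isomorphisms on $\pi_3$, and $BF_4$ is $3$-connected. So, up to a unit, $y_4$ restricts to $1\otimes y_4+v\otimes1$ on $BZ\times BF_4$, where $v\in H^4(BZ)$. The Milnor operations kill $v$, so $e_3$ restricts to a unit multiple of $1\otimes e_3$. By Proposition~\ref{f4}, Corollary~\ref{criterion}\,(3) and Proposition~\ref{step}, $e_3$ acts injectively on $H^{odd}(BL)$. The index $[W:W_L]$ is $1$ or $56$, so the same holds on $H^{odd}(BG)$ by Lemma~\ref{transfer}\,(1). We conclude by Corollary~\ref{criterion}.
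\end{proof}

By Propositions~\ref{pu}, \ref{f4} and \ref{e6}, $\eta^*$ is surjective in all five cases. By Theorem~\ref{gysin} and Lemma~\ref{hypothesis}, its kernel in even degrees is $e_kH^{even}(BG)$. Theorem~\ref{main} follows.

\begin{thebibliography}{99}

\bibitem{bg} J. C. Becker and D. H. Gottlieb, The transfer map and fiber bundles, Topology 14 (1975), 1--12.

\bibitem{bds} A. Borel and J. de Siebenthal, Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos, Comment. Math. Helv. 23 (1949), 200--221.

\bibitem{bm} G. Brumfiel and I. Madsen, Evaluation of the transfer and the universal surgery classes, Invent. Math. 32 (1976), 133--169.

\bibitem{cc} A. M. Cohen and B. N. Cooperstein, The $2$-spaces of the standard $E_6(q)$-module, Geom. Dedicata 25 (1988), 467--480.

\bibitem{feshbach} M. Feshbach, The transfer and compact Lie groups, Trans. Amer. Math. Soc. 251 (1979), 139--169.

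\bibitem{kac} V. G. Kac, Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups, Invent. Math. 80 (1985), 69--79.

\bibitem{km} M. Kameko and M. Mimura, Weyl group invariants, arXiv:1202.6459.

\bibitem{kraines} D. Kraines, Massey higher products, Trans. Amer. Math. Soc. 124 (1966), 431--449.

\bibitem{mars} J. G. M. Mars, Les nombres de Tamagawa de certains groupes exceptionnels, Bull. Soc. Math. France 94 (1966), 97--140.

\bibitem{mt} M. Mimura and H. Toda, Topology of Lie groups, I and II, Transl. Math. Monogr. 91, Amer. Math. Soc., 1991.

\bibitem{ps} V. Petrov and N. Semenov, Rost motives, affine varieties, and classifying spaces, arXiv:1506.07788.

\bibitem{psz} V. Petrov, N. Semenov and K. Zainoulline, $J$-invariant of linear algebraic groups, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 41 (2008), 1023--1053.

\bibitem{stewart} D. I. Stewart, On the minimal modules for exceptional Lie algebras: Jordan blocks and stabilisers, arXiv:1508.02918.

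\bibitem{toda} H. Toda, Cohomology mod $3$ of the classifying space $BF_4$ of the exceptional group $F_4$, J. Math. Kyoto Univ. 13 (1973), 97--115.

\bibitem{vv} A. Vavpeti\v{c} and A. Viruel, On the mod $p$ cohomology of $BPU(p)$, Trans. Amer. Math. Soc. 357 (2005), 4517--4532.

\bibitem{vezzosi} G. Vezzosi, On the Chow ring of the classifying stack of $PGL_{3,\C}$, J. Reine Angew. Math. 523 (2000), 1--54.

\bibitem{vistoli} A. Vistoli, On the cohomology and the Chow ring of the classifying space of $PGL_p$, J. Reine Angew. Math. 610 (2007), 181--227.

\bibitem{voevodsky} V. Voevodsky, On motivic cohomology with $\Z/l$-coefficients, Ann. of Math. (2) 174 (2011), 401--438.

\end{thebibliography}

\end{document}
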